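\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\ket}[1]{|#1\rangle}

\title{The Ryu--Takayanagi Formula from One Perfect Tensor\\ on Geodesic Threads in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wen, Xu and Zhong proposed tensor networks whose legs follow the partial-entanglement-entropy (PEE) threads of AdS space, so that cuts measure areas. At fixed bond dimension their models give the Ryu--Takayanagi (RT) formula only for spherical regions, or for connected regions in AdS$_3$. Other regions require random tensors of large bond dimension. We construct a finite network of geodesic threads with bond dimension three, in which every vertex has four legs and carries the same perfect tensor. Only the positions and the local wiring of the threads are random. We prove that, on every compact Riemannian manifold with boundary and in every dimension, $4G\,S(A)$ converges as $G\to0$ to the least area homologous to $A$, for every measurable boundary region $A$. The coefficient is exactly the Crofton density of the threads. After adding bulk legs we obtain the quantum extremal surface formula, and entanglement wedge reconstruction for all but $o(1/G)$ of the bulk qutrits. The proof converts a bit-thread flow into a bound on the number of solutions of a sparse linear system.
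\end{abstract}

\section{Introduction}

In the AdS/CFT correspondence \cite{Maldacena}, the entropy of a boundary region is the area of a minimal bulk surface divided by $4G$ \cite{RT}. Tensor networks offer a simple mechanism for this formula, because a cut through a network bounds the entanglement across it \cite{Swingle}. A model of the RT formula has two tasks: the entropy must saturate the minimal cut, and the minimal cut must equal a Riemannian area.

The first task has two standard solutions. Perfect tensors work at small bond dimension, and saturate the cut for connected regions in planar networks of non-positive curvature \cite{HaPPY}. Random tensors work for arbitrary regions, at large bond dimension \cite{Hayden}. Large bond dimension is also used in the stabilizer construction of \cite{Apel}, in the networks with one repeated random tensor of \cite{Hastings}, and in the recent twirled perfect tensor networks of \cite{Twirled}. These results concern cuts in a given graph.

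For the second task, May built planar networks that approximate a given geometry, again with large random tensors \cite{May}. Wen, Xu and Zhong \cite{WXZ} used the PEE threads of \cite{LLW}, which are geodesics distributed according to the Crofton measure \cite{Santalo,Czech}. The number of threads crossing any surface is then proportional to its area. Their factorized model gives the RT formula for spherical regions, and their HaPPY-like model gives it for connected regions in AdS$_3$. For general regions they apply the large-bond-dimension result of \cite{Hayden} to a network with uncountably many vertices and legs. The construction has since been extended to subregions of AdS \cite{BasuWen}, and to Schwarzschild and other geometries covered by geodesics launched from a surface \cite{Gu}. As \cite{Gu} points out, the RT formula for generic regions still rests on further conditions on the tensors and on the continuum limit.

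Two difficulties appear when one asks for a finite network in $d\ge3$ spatial dimensions. Finitely many random geodesics almost surely never meet, so a literal sample of the PEE network is a product of EPR pairs. Moreover, the greedy algorithm of \cite{HaPPY} stops at the first obstruction and need not find a global minimum.

In this work we overcome both difficulties. Each thread meets randomly chosen nearby threads at sparse points along its length, and every meeting carries one fixed four-leg perfect tensor. Theorem \ref{thm:main} shows that this network obeys the RT formula
\begin{itemize}
\item with bond dimension three and no random tensors;
\item for every measurable region, connected or not, including regions at a phase transition;
\item on every compact manifold with boundary, with no assumption on dimension, symmetry, curvature, topology or trapped geodesics.
\end{itemize}
The formula holds at leading order in $1/G$, with its exact coefficient. Theorem \ref{thm:bulk} adds bulk legs, a direction left open in \cite{WXZ}. To our knowledge, no earlier network has been shown to reproduce Riemannian minimal areas for general regions in $d\geq3$ at fixed bond dimension and vertex degree.

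We borrow several ideas. The dual description of minimal surfaces is that of bit threads \cite{FH,HH}. We count solutions by their empirical distributions, as in coding theory \cite{Gallager}, and the resulting exponent is a Bethe entropy \cite{Vontobel}. Ranks of spatially homogeneous sparse matrices were computed in \cite{Rank}. Approximations of area by graph cuts appear in \cite{BK,GS}. The new step is Proposition \ref{prop:flow}, which turns a flow that is conserved only on average into a lower bound on the entropy itself.

Section \ref{sec:threads} describes the threads, and section \ref{sec:setup} defines the network and states the main theorem. Section \ref{sec:flow} proves the flow bound, from which section \ref{sec:RT} derives the RT formula. Section \ref{sec:bulk} treats bulk legs, and section \ref{sec:disc} discusses the scope of the results. Three auxiliary facts are proved in appendix \ref{app}.

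\section{The network of geodesic threads}\label{sec:threads}

Let $\M$ be a compact Riemannian manifold of dimension $d\ge2$, with smooth boundary, outward unit normal $\n$ and boundary area element $d\sigma$. It represents a time-symmetric slice with a cutoff. On each unit tangent sphere we use the rotation-invariant measure $du$ normalized by
\begin{equation}\label{norm}
\int|\langle u,e\rangle|\,du=1\qquad\text{for every unit vector }e .
\end{equation}
The Liouville measure $d\mu=d\mathrm{vol}\,du$ on the unit tangent bundle $S\M$ is invariant under the geodesic flow. A dot denotes the derivative along this flow.

\begin{defn}
A thread measure is a finite measure $\Gamma$ on oriented geodesic segments $\gamma\subset\M$ of length $|\gamma|\le L$, where $L\geq1$, with two properties.
\begin{enumerate}
\item[(T1)] For every bounded measurable $g$ on $S\M$, $\ \int d\Gamma\int_\gamma g(\gamma,\dot\gamma)\,ds=\int_{S\M}g\,d\mu$.
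\item[(T2)] The ends lying on $\partial\M$, recorded by their position and the tangent $u$ of the thread, have measure $|\langle u,\n\rangle|\,d\sigma\,du$.
\end{enumerate}
An end in the interior of $\M$ is called loose. The total measure of loose ends is denoted by $\beta$.
\end{defn}

The total mass of $\Gamma$ is $\frac12(\Area(\partial\M)+\beta)$. For a smooth function $\psi$ on $\M$, (T1) and \eqref{norm} give the Crofton formula in the form
\begin{equation}\label{crofton}
\int d\Gamma\int_\gamma|\dot\psi|\,ds=\int_\M|\nabla\psi| .
\end{equation}

Thread measures always exist.
\begin{itemize}
\item Suppose that all geodesics leave $\M$ within a bounded length. Launch complete chords from the boundary with the measure in (T2). Santal\'o's formula \cite{Santalo} is the statement (T1), and $\beta=0$. For a ball in hyperbolic space these are the PEE threads of \cite{LLW,WXZ}, cut off at the boundary of the ball.
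\item For arbitrary $\M$ and $L$, extend $\M$ to a closed manifold. Take the geodesic segments of length $L$ whose initial vector has the Liouville measure divided by $L$. Let $\Gamma$ count the connected pieces of these segments inside $\M$. Liouville invariance gives (T1) and (T2), with $\beta=2\mu(S\M)/L$.
\end{itemize}

For a measurable region $A\subset\partial\M$, the RT area is
\begin{equation}\label{mA}
m(A)=\inf_{W\subset\M}\Big\{\operatorname{Per}(W)+\Area\big(W|_{\partial\M}\,\triangle\,A\big)\Big\}.
\end{equation}
Here $W$ runs over sets of finite perimeter, $\operatorname{Per}(W)$ is the area of the part of $\partial W$ in the interior of $\M$, and $W|_{\partial\M}$ is the boundary trace. Thus $m(A)$ is the least area of a surface homologous to $A$, where pieces running along the cutoff are also counted. We use the max-flow min-cut theorem in the following form (Proposition \ref{prop:dual}):
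\begin{equation}\label{dual}
m(A)=\inf_\psi J(\psi)=\sup_v F(v),
\end{equation}
where $\psi:\M\to[0,1]$ is smooth, $v$ is a smooth vector field with $|v|<1$, and
\begin{equation}
J(\psi)=\int_\M|\nabla\psi|+\int_{\partial\M}|\psi-\one_A|,\qquad
F(v)=\int_A\langle v,\n\rangle-\int_\M(\dv v)_+ .
\end{equation}
We write $t_\pm=\max(\pm t,0)$.

\section{Setup for the tensors}\label{sec:setup}

Fix a prime power $q\ge3$ and an element $\omega\in\F_q\setminus\{0,1\}$. Define
\begin{equation}
\T=\{(a,\,b,\,a+b,\,a+\omega b):a,b\in\F_q\},\qquad \ket{\T}=\sum_{w\in\T}\ket{w}.
\end{equation}
Any two entries of a word $w\in\T$ determine the word, so $\ket\T$ is a perfect tensor. For $q=3$ it is the tensor of the three-qutrit code \cite{CGL}. As in \cite{WXZ}, each thread accounts for an entropy $\log q$, so the density of threads is
\begin{equation}
\lambda=\frac1{4G\log q}.
\end{equation}
Choose a thread measure $\Gamma$, a length $\ell\le1$, and any measurable partition of $\M$ into $K$ cells of diameter at most $\epsilon$. The network is built as follows.
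\begin{enumerate}
\item Sample the threads as a Poisson process of intensity $\lambda\Gamma$.
\item Put marks on each thread as a Poisson process of rate $1/\ell$. Colour each mark red or blue by a fair coin.
\item In each cell, choose a uniformly random maximal matching between the red and the blue marks. Erase the unmatched marks.
\item The remaining marks cut the threads into segments, each carrying a qudit of dimension $q$. Each matched pair is a vertex with tensor $\ket\T$. Legs 1 and 2 are the segments before and after the red mark. Legs 3 and 4 are those before and after the blue mark.
\item Project the loose ends on $\ket0$, and leave the ends on $\partial\M$ open.
\end{enumerate}
Contraction gives a state $\ket\Psi$ on the open legs. Let $S(A)$ be the entropy of the legs in $A$. The construction makes no reference to $A$ or to any minimal surface.

For $P>0$, let $\mathcal A_P$ be the family of regions $A$ such that, for all $0<t<1$, the $t$-neighbourhood of $\partial A$ in $\partial\M$ has area at most $Pt$. Every region with piecewise smooth boundary belongs to some $\mathcal A_P$.

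\begin{thm}\label{thm:main}
Fix $\M$ and $q$. Let $G\to0$, and choose the parameters so that
\begin{equation}\label{Delta}
\Delta:=\ell+\frac\epsilon\ell+\beta+\sqrt{\frac{K(L+1/\ell)}{\lambda}}\longrightarrow0 .
\end{equation}
\begin{enumerate}
\item[(i)] For every measurable $A\subset\partial\M$, $\ \E\,\big|4G\,S(A)-m(A)\big|\to0$.
\item[(ii)] For all $P,\delta>0$, with probability tending to one, a single sample satisfies $|4G\,S(A)-m(A)|\le\delta$ for all $A\in\mathcal A_P$ at once.
\end{enumerate}
The same holds for every R\'enyi entropy.
\end{thm}

Condition \eqref{Delta} can be met on every $\M$. Take $\epsilon=\ell^2$ and $K=O(\epsilon^{-d})$, and use either complete chords or segments with $L=1/\ell$. Then $\Delta=O(\ell)$ whenever $\ell\ge\lambda^{-1/(2d+3)}$. In particular, $\ell$ may tend to zero arbitrarily slowly. The expected number of tensors is $O(\lambda/\ell)$.

We first reduce the entropy to linear algebra. An \emph{assignment} $\xi$ gives a value $\xi_e\in\F_q$ to every segment $e$. Let $V$ be the space of assignments that vanish at the loose ends and form a word of $\T$ at every vertex. For a set $X$ of open legs, let $\bar X$ be the set of the other open legs, and let $V_X\subset V$ consist of the assignments that vanish on $\bar X$.

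\begin{lem}\label{lem:rank}
The state $\ket\Psi$ is nonzero, its entanglement spectrum on $X$ is flat, and
\begin{equation}\label{rank}
s(X):=\frac{S(X)}{\log q}=\dim V-\dim V_X-\dim V_{\bar X}+\dim V_\emptyset .
\end{equation}
\end{lem}
\begin{proof}
Restriction to the open legs maps $V$ onto a space $\mathcal C\cong V/V_\emptyset$, and $\ket\Psi\propto\sum_{\zeta\in\mathcal C}\ket\zeta$. Let $\mathcal C_X\cong V_X/V_\emptyset$ be the subspace supported in $X$. The sum over one coset of $\mathcal C_X\oplus\mathcal C_{\bar X}$ is a product vector. Two elements of $\mathcal C$ that agree on $X$, or on $\bar X$, lie in the same coset. The cosets therefore give a Schmidt decomposition with equal weights, and counting them gives \eqref{rank}.
\end{proof}

Flatness accounts for the statement about R\'enyi entropies. Note also that $4G\,S=s/\lambda$.

\section{Entanglement from flows along the threads}\label{sec:flow}

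This section uses no geometry. We fix $N$ threads with $r$ loose ends, together with their marks after erasure. A cell $c$ contains $n_c$ red and $n_c$ blue marks. The only remaining randomness is an independent uniform bijection between the two colours in each cell.

Marks and ends are called \emph{nodes}. A \emph{block} $b$ is the set of marks of one colour in one cell. Given a real function $f$ on the nodes, we define:
\begin{itemize}
\item $\tau_e$, the increase of $f$ along the oriented segment $e$;
\item $\tau_i$, the value of $\tau_e$ on the segment leaving the mark $i$, and $T_b=\sum_{i\in b}\tau_i$;
\item the outflow $\varphi(z)$, equal to $f(z)$ at a final end $z$ and to $-f(z)$ at an initial end.
\end{itemize}
We write $\sum_{\rm first}$ for a sum over the first segments of all threads. Telescoping along each thread gives
\begin{equation}\label{telescope}
\sum_{\text{ends }z}\varphi(z)=\sum_bT_b+\sum_{\rm first}\tau_e .
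\end{equation}

\begin{prop}\label{prop:flow}
Let $0<\eta<1$ and $|f|\le1-\eta$. For every set $X$ of open legs,
\begin{equation}\label{flowbound}
\E\,s(X)\ \ge\ \sum_{z\in X}\varphi(z)-\sum_b(T_b)_+-R,
\end{equation}
where
\begin{equation}
R=r+2\sum_{\rm first}|\tau_e|+\frac q\eta\sum_{\text{marks }i}\tau_i^2+4q^2\sum_c\log_q(n_c+1).
\end{equation}
\end{prop}

The flow need not be conserved at any vertex. Its divergence enters only through the block sums $T_b$ and the \emph{squares} $\tau_i^2$. In the application there are about $\lambda/\ell$ marks and $\tau_i$ is of order $\ell$, so $\sum\tau_i^2$ is negligible, although $\sum|\tau_i|$ is not.

In this section the Shannon entropy $H$ and the relative entropy $D$ are taken to base $q$. The perfect tensor enters through the following lemma.

\begin{lem}\label{lem:cell}
Consider $n$ red and $n$ blue probability laws $\nu_i$ on $\T$, such that the red laws and the blue laws have the same average $p$. Let $h_i^-,h_i^+$ be the entropies under $\nu_i$ of entries $1,2$ if $i$ is red, and of entries $3,4$ if $i$ is blue. Let $\bar h_i$ be the entropy under $p$ of entry $2$ if $i$ is red, and of entry $4$ if $i$ is blue. Put
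\begin{equation}\label{Phi}
\Phi=nH(p)-\sum_i\Big[H(\nu_i)-\tfrac12\big(h_i^-+h_i^+\big)\Big].
\end{equation}
Then
\begin{equation}\label{twobounds}
\Phi\ge\frac12\sum_i|h_i^+-h_i^-|\qquad\text{and}\qquad\Phi\ge\frac1{8q}\sum_i(h_i^+-\bar h_i)^2 .
\end{equation}
\end{lem}
\begin{proof}
Draw a red index $I$, a word $w$ and a blue index $I'$ with probabilities $\nu_I(w)\nu_{I'}(w)/(n^2p(w))$. Both indices are uniform, $w$ has law $p$, and $w$ has law $\nu_i$ given that either index equals $i$. The indices are independent given $w$, so
\[
H(I,I',w)=H(I)+H(I')+H(w|I)+H(w|I')-H(w).
\]
Also $H(I,I',w)\le H(I)+H(I')+H(w|I,I')$. Hence
\begin{equation}\label{markov}
H(w|I)+H(w|I')-H(w)\le H(w|I,I').
\end{equation}
Among entries $1,2$ of $w$, let $Y$ be the one with the smaller entropy under $\nu_I$. Among entries $3,4$, let $Y'$ be the one with the smaller entropy under $\nu_{I'}$. Given $I$ and $I'$, these two entries determine $w$. The right side of \eqref{markov} is therefore at most $H(Y|I)+H(Y'|I')$. Multiplying by $n$ gives
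\[
\sum_iH(\nu_i)-nH(p)\le\sum_i\min(h_i^-,h_i^+),
\]
which is the first inequality.

For the second, $H(\nu_i)\le h_i^-+h_i^+$ because two entries determine the word. The average of all $2n$ laws is $p$, so
\[
\Phi\ge nH(p)-\frac12\sum_iH(\nu_i)=\frac12\sum_iD(\nu_i\|p).
\]
Passing to one entry cannot increase relative entropy. Proposition \ref{prop:cont} then gives $D(\nu_i\|p)\ge(h_i^+-\bar h_i)^2/(4q)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flow}]
\emph{Step 1: counting solutions.} Consider any assignment $\xi$ that vanishes at all ends outside $X$. At a red mark $i$, let $w_i\in\T$ be the word whose entries $1,2$ are the values before and after $i$. At a blue mark, define $w_i$ in the same way using entries $3,4$. These words do not depend on the matching, and $\xi\in V_X$ exactly when matched marks have equal words.

This is possible only if, in each cell $c$, the red words and the blue words have the same empirical distribution $p_c$. Let $\Omega_p$ be the set of such assignments with a given list $p=(p_c)$. For $\xi\in\Omega_p$, the bijection in cell $c$ respects the words with probability
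\[
\frac{\prod_{w\in\T}(n_cp_c(w))!}{n_c!}\le(n_c+1)^{q^2}q^{-n_cH(p_c)} .
\]
This is the standard bound on the size of a type class \cite[ch.~11]{CT}, for an alphabet of size $|\T|=q^2$. There are at most $(n_c+1)^{q^2}$ choices of $p_c$. Therefore
\begin{equation}\label{firstmoment}
\log_q\E|V_X|\le2q^2\sum_c\log_q(n_c+1)+\max_p\Theta_p,\qquad
\Theta_p=\log_q|\Omega_p|-\sum_cn_cH(p_c),
\end{equation}
where the maximum is over lists with $\Omega_p\neq\emptyset$.

\emph{Step 2: bounding the exponent.} Fix $p$ and let $\xi$ be uniform on $\Omega_p$. Let $\nu_i$ be the law of $w_i$ and put $h_e=H(\xi_e)\in[0,1]$. For an end $z$, let $h_z$ be the value of $h_e$ on the adjoining segment. Thus $h_z=0$ unless $z\in X$. In each cell the laws $\nu_i$ satisfy the hypothesis of Lemma \ref{lem:cell}. Let $\Phi_c$ be the corresponding quantity \eqref{Phi}.

By the chain rule, the entropy of the values on one thread is at most the entropy of its first segment plus $\sum_i(H(\nu_i)-h_i^-)$, summed over its marks. Summing over threads and regrouping,
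\[
\log_q|\Omega_p|=H(\xi)\le\sum_i\Big[H(\nu_i)-\tfrac12(h_i^-+h_i^+)\Big]+\frac12\sum_zh_z .
\]
Hence $2\Theta_p\le\sum_zh_z-2\sum_c\Phi_c$. We combine the two bounds \eqref{twobounds} with weights $1-\eta$ and $\eta$:
\begin{equation}\label{theta}
2\Theta_p\le\sum_zh_z-(1-\eta)\sum_i|h_i^+-h_i^-|-\frac\eta{4q}\sum_i(h_i^+-\bar h_i)^2 .
\end{equation}

\emph{Step 3: inserting the flow.} Since $|f|\le1-\eta$, summation by parts along the threads gives
\begin{equation}\label{parts}
(1-\eta)\sum_i|h_i^+-h_i^-|\ge\sum_if(i)(h_i^+-h_i^-)=\sum_z\varphi(z)h_z-\sum_e\tau_eh_e .
\end{equation}
Every segment is either a first segment or leaves a mark. The number $\bar h_i\in[0,1]$ is constant on each block, so $\sum_i\tau_i\bar h_i\le\sum_b(T_b)_+$. Using $\tau t\le\frac q\eta\tau^2+\frac\eta{4q}t^2$ with $t=h_i^+-\bar h_i$, we find
\begin{equation}\label{tauh}
\sum_e\tau_eh_e\le\sum_{\rm first}|\tau_e|+\sum_b(T_b)_++\frac q\eta\sum_i\tau_i^2+\frac\eta{4q}\sum_i(h_i^+-\bar h_i)^2 .
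\end{equation}
Insert \eqref{parts} and \eqref{tauh} into \eqref{theta}. The terms $(h_i^+-\bar h_i)^2$ cancel, and
\[
\sum_z(1-\varphi(z))h_z\le|X|-\sum_{z\in X}\varphi(z).
\]
Put $Q=\sum_{z\in X}\varphi(z)-\sum_b(T_b)_+$ and $R_0=R-r-\sum_{\rm first}|\tau_e|$. By \eqref{firstmoment} and Jensen's inequality,
\begin{equation}\label{VX}
2\,\E\dim V_X\le2\log_q\E|V_X|\le|X|-Q+R_0 .
\end{equation}

\emph{Step 4: the complement.} Apply \eqref{VX} to $\bar X$ with the flow $-f$. Then $R_0$ is unchanged, and $Q$ is replaced by
\[
\bar Q=-\sum_{z\in\bar X}\varphi(z)-\sum_b(T_b)_-\ \ge\ Q-r-\sum_{\rm first}|\tau_e| ,
\]
where the inequality follows from \eqref{telescope}. There are $N+2\sum_cn_c$ segments. Each vertex imposes two linear conditions and each loose end imposes one, so $\dim V\ge N-r$. Finally, $|X|+|\bar X|=2N-r$. Dropping $\dim V_\emptyset\geq0$ from \eqref{rank}, we obtain
\[
\E\,s(X)\ge N-r-\tfrac12(2N-r)+\tfrac12(Q+\bar Q)-R_0\ge Q-R .\qedhere
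\]
\end{proof}

\section{The RT formula}\label{sec:RT}

We now prove Theorem \ref{thm:main}, and may assume $\Delta\le1$. The letter $C$ denotes constants that depend only on $\M$, $q$ and the chosen test field $v$ or $\psi$.

The threads with their coloured marks, before erasure, form a Poisson process. A sum $\sum_\gamma y(\gamma)$ over this process has mean $\lambda\int\E y\,d\Gamma$ and variance $\lambda\int\E y^2\,d\Gamma$ \cite{LP}. By (T1), $\int|\gamma|\,d\Gamma=\mu(S\M)$ and $\int|\gamma|^2d\Gamma\le CL$. The expected number of marks is $\lambda\mu(S\M)/\ell$.

\subsection{The lower bound}

Fix a smooth vector field $v$ with $|v|<1$. Proposition \ref{prop:lift} provides $\eta>0$ and a smooth function $f$ on $S\M$ with
\begin{equation}\label{lift}
|f|\le1-\eta,\qquad\int f(x,u)\,u\,du=v(x),\qquad\int\dot f(x,u)\,du=\dv v(x).
\end{equation}
Give each node the value of $f$ at its position and thread direction. We estimate the terms of \eqref{flowbound}, first with all marks present.

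\emph{Boundary flux.} Final ends have $\langle u,\n\rangle>0$ and initial ends have $\langle u,\n\rangle<0$. By (T2),
\begin{equation}
\E\sum_{z\in A}\varphi(z)=\lambda\int_Ad\sigma\int f\,\langle u,\n\rangle\,du=\lambda\int_A\langle v,\n\rangle .
\end{equation}

\emph{Small increments.} The increment $|\tau_e|$ is at most $C$ times the length of $e$. The distance from an initial end or a mark to the next node is dominated by an exponential variable of mean $\ell$. Hence
\begin{equation}
\E\,r=\lambda\beta,\qquad\E\sum_{\rm first}|\tau_e|\le C\lambda\ell,\qquad\E\sum_i\tau_i^2\le C\,\frac\lambda\ell\,\ell^2=C\lambda\ell .
\end{equation}

\emph{Block sums.} Given a mark at arclength $t$ on $\gamma$, the later marks are still Poisson. With $a=|\gamma|-t$, the expected increment after this mark is
\[
\int_0^ae^{-t'/\ell}\dot f(t+t')\,dt'=\ell\dot f(t)+O\big(\ell^2+\ell e^{-a/\ell}\big).
\]
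Marks of each colour have rate $1/(2\ell)$. After integration along $\gamma$, the errors summed over all blocks are at most $C\ell(|\gamma|+1)$. Writing $c(b)$ for the cell of $b$, (T1) and \eqref{lift} give
\begin{equation}\label{meanT}
\sum_b\Big|\E T_b-\frac\lambda2\int_{c(b)}\dv v\,\Big|\le C\lambda\ell .
\end{equation}
If $y_b(\gamma)$ is the contribution of one thread to $T_b$, then $\sum_by_b^2\le(\sum_b|y_b|)^2\le C|\gamma|^2$. Thus $\sum_b\operatorname{Var}T_b\le C\lambda L$. There are $2K$ blocks, two in each cell, so Cauchy--Schwarz gives
\begin{equation}
\E\sum_b(T_b)_+\le\lambda\int_\M(\dv v)_++C\lambda\ell+C\sqrt{\lambda KL}.
\end{equation}

\emph{Erasure and counting.} Given the threads, the numbers of red and blue marks in a cell are independent Poisson variables with equal means. The mean square of their difference is therefore the expected number of marks in the cell. By Cauchy--Schwarz, the expected total number of erased marks is at most $C\sqrt{\lambda K/\ell}$. All increments satisfy $|\tau_e|\le2$, so one erasure changes each of the sums estimated above by at most $C$. Also $\log_q(n+1)\le\sqrt n$, which gives
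\[
\E\sum_c\log_q(n_c+1)\le\E\Big(K\sum_cn_c\Big)^{1/2}\le C\sqrt{\lambda K/\ell}.
\]

Conditional on the threads and the surviving marks, the matchings are independent uniform bijections. We may therefore apply Proposition \ref{prop:flow} and average. Collecting the estimates,
\begin{equation}\label{lower}
\E\,[4G\,S(A)]\ge F(v)-C\Delta .
\end{equation}

\subsection{The upper bound}

Fix a smooth $\psi:\M\to[0,1]$. Label each open end by the value of $\one_A$, and each other node by the value of $\psi$. For $t$ uniform in $(0,1)$, put a node on the side of $A$ if its label exceeds $t$. A segment is cut with probability equal to the absolute difference of its two labels. The number of cut segments, averaged over $t$, is thus at most
\[
Z=\sum_\gamma\int_\gamma|\dot\psi|\,ds+\sum_{\text{open ends }z}|\psi(z)-\one_A(z)| .
\]
To obtain a cut of the tensor network, move each blue mark to the side of its partner. A move is needed with probability at most $\epsilon\max|\nabla\psi|$, and it cuts at most two more segments. Any cut bounds the Schmidt rank, so
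\[
s(A)\le Z+C\epsilon\sum_cn_c .
\]
By \eqref{crofton} and (T2), $\E Z=\lambda J(\psi)$. Moreover, $\operatorname{Var}Z\le C\lambda L$ and $\E\sum_cn_c\le C\lambda/\ell$. Hence
\begin{equation}\label{upper}
\E\,\big(4G\,S(A)-J(\psi)\big)_+\le C\sqrt{L/\lambda}+C\epsilon/\ell\le C\Delta .
\end{equation}

\subsection{Completion of the proof}

Given $\delta>0$, use \eqref{dual} to choose $v$ and $\psi$ with $F(v)\ge m(A)-\delta$ and $J(\psi)\le m(A)+\delta$. Apply the identity $|t|=2t_+-t$ to $t=4G\,S(A)-m(A)$. Then \eqref{lower} and \eqref{upper} give
\[
\E\,|4G\,S(A)-m(A)|\le3\delta+C\Delta .
\]
Letting $G\to0$ and then $\delta\to0$ proves (i).

For (ii), fix $0<t<1$ and divide $\partial\M$ into finitely many patches of diameter less than $t$. For $A\in\mathcal A_P$, let $A_-$ be the union of the patches contained in $A$, and let $A_+$ be the union of those meeting $A$. Then $\Area(A_+\setminus A_-)\le Pt$, and \eqref{mA} gives $|m(A)-m(A_-)|\le Pt$. Also, $|s(A)-s(A_-)|$ is at most the number of open legs in $A_+\setminus A_-$. This number has mean at most $\lambda Pt$ and variance $O(\lambda)$.

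Only finitely many pairs $(A_-,A_+)$ occur. Applying (i) and Chebyshev's inequality to each pair, we find that with probability tending to one the error is at most $3Pt$ for all $A\in\mathcal A_P$. Choosing $t\le\delta/(3P)$ proves (ii). \qed

\section{Bulk legs and quantum extremal surfaces}\label{sec:bulk}

Let $\rho\ge0$ be a bounded measurable function on $\M$. We add an independent Poisson process of \emph{sites} with intensity $\frac12\lambda\rho\,d\mathrm{vol}$. A site at $x$ is a thread of zero length located at $x$. It carries $k=2\lceil1/\ell\rceil$ marks, alternately red and blue, which join the matching in the cell of $x$. Both of its ends are left open as bulk legs. The bulk legs thus have maximal entropy $\rho/4G$ per unit volume, on average.

The network is now a state of the boundary and bulk legs together, namely the Choi state of a bulk-to-boundary map. For measurable $A\subset\partial\M$ and $B\subset\M$, let $S(A\cup B)$ be the entropy of the boundary legs in $A$ and the bulk legs in $B$. Define
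\begin{equation}\label{mAB}
m(A,B)=\inf_{W\subset\M}\Big\{\operatorname{Per}(W)+\Area\big(W|_{\partial\M}\,\triangle\,A\big)+\int_{W\triangle B}\rho\Big\}.
\end{equation}

\begin{thm}\label{thm:bulk}
Under condition \eqref{Delta}, $\ \E\,\big|4G\,S(A\cup B)-m(A,B)\big|\to0$.
\end{thm}
\begin{proof}
Lemma \ref{lem:rank} and Proposition \ref{prop:flow} apply unchanged. Constants may now also depend on $\rho$ and on the function $g$ below. The sites add $O(\lambda/\ell)$ marks in expectation, and they do not change the surplus of either colour in any cell.

For the lower bound, take $v$ as before and a measurable function $g$ with $\sup|g|<1$. Decrease $\eta$ so that $|g|\le1-\eta$. On a site at $x$, let $f$ pass from $-g(x)$ to $g(x)$ in $k+1$ equal steps. Both ends then have outflow $g(x)$, so the expected flux through $B$ is $\lambda\int_B\rho g$.

Each site contributes $O(\ell)$ to $\sum_{\rm first}|\tau_e|$ and to $\sum_i\tau_i^2$. It contributes $g(x)k/(k+1)$ to each of the two block sums in its cell. Hence \eqref{meanT} holds with $\dv v$ replaced by $\dv v+\rho g$, and $\sum_b\operatorname{Var}T_b$ increases by $O(\lambda)$. So \eqref{lower} holds with $F$ replaced by
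\begin{equation}\label{Fg}
F(v,g)=\int_A\langle v,\n\rangle+\int_B\rho g-\int_\M(\dv v+\rho g)_+ .
\end{equation}

For the upper bound, label the bulk legs by $\one_B$. A site at $x$ adds $2|\psi(x)-\one_B(x)|$ to $Z$. So \eqref{upper} holds with $J$ replaced by
\begin{equation}\label{Jg}
J_B(\psi)=J(\psi)+\int_\M\rho\,|\psi-\one_B| .
\end{equation}
Proposition \ref{prop:dual} states that $\sup F(v,g)=\inf J_B(\psi)=m(A,B)$. We conclude as in the proof of Theorem \ref{thm:main}(i).
\end{proof}

For $B=\emptyset$, $m(A,\emptyset)/4G$ is the minimum of area over $4G$ plus the maximal entropy of the enclosed bulk legs. This is the quantum extremal surface formula \cite{EW} for maximally mixed bulk matter, in the regime where the two terms are of the same order.

Let $W_A$ be a minimizer for $m(A,\emptyset)$, that is, an entanglement wedge, and let $B\subset W_A$. Replacing $\emptyset$ by $B$ lowers the functional in \eqref{mAB} by at most $\int_B\rho$, with equality at $W_A$. Thus $m(A,B)=m(A,\emptyset)-\int_B\rho$. If $N_B$ is the number of bulk legs in $B$, Theorem \ref{thm:bulk} gives
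\begin{equation}\label{coherent}
s(A)-s(A\cup B)=N_B-o(1/G)\qquad\text{in probability}.
\end{equation}

Now take $q=3$. The state $\ket\Psi$ is a uniform superposition over a linear space, hence a stabilizer state. A tripartite stabilizer state of qutrits is equivalent, under unitaries on the three parties, to a product of EPR pairs, GHZ states and single-party states \cite{LG}. Apply this to $A$, $B$ and the remaining legs. The left side of \eqref{coherent} equals the number of EPR pairs between $A$ and $B$, minus the number between $B$ and the remaining legs. Therefore, after a change of basis on $B$, all but $o(1/G)$ of its qutrits form exact EPR pairs with $A$. Operators on those qutrits can be reconstructed exactly on $A$.

\section{Discussions}\label{sec:disc}

We have shown that a finite sample of geodesic threads, coupled by one qutrit tensor, has the entanglement of the smooth geometry. For a hyperbolic ball, Theorem \ref{thm:main} extends the fixed-bond-dimension results of \cite{WXZ} to all regions and all dimensions, at leading order in $1/G$. It also applies to black hole slices and multiboundary wormholes, with the homology constraint included. The shapes of the cells do not affect the limit.

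The number of tensors per thread may diverge as slowly as one likes, but in this family of networks it must diverge. Take complete chords in a hyperbolic ball, and two small distant caps whose holographic mutual information vanishes. A chord joining the caps has no marks with probability at least $e^{-L/\ell}$, and it is then an isolated EPR pair. The expected mutual information is thus at least a positive constant times $e^{-L/\ell}/G$. So the RT formula fails unless $\ell\to0$. The factorized model of \cite{WXZ} corresponds to $\ell=\infty$.

The results have definite limits. The geometry is an input, and the cutoff is held fixed as $G\to0$. The error is $o(1/G)$, and we have not determined its size: the constants in \eqref{lower} and \eqref{upper} depend on the test fields. The entanglement spectrum is flat, unlike that of a CFT vacuum. Theorem \ref{thm:bulk} concerns the Choi state and does not treat arbitrary bulk inputs. It would be interesting to find a deterministic wiring with the same properties, and a version of Proposition \ref{prop:flow} for time-dependent geometries.

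\appendix
\section{Auxiliary facts}\label{app}

\begin{prop}\label{prop:cont}
Let $\nu$ and $p$ be probability laws on $q\ge3$ points. With logarithms to base $q$, $(H(\nu)-H(p))^2\le4q\,D(\nu\|p)$.
\end{prop}
\begin{proof}
The derivative of $t\mapsto-t^2\log_qt^2$ on $[0,1]$ is bounded in absolute value by $2/\ln q$. By Cauchy--Schwarz,
\[
(H(\nu)-H(p))^2\le\frac{4q}{(\ln q)^2}\sum_a\big(\sqrt{\nu(a)}-\sqrt{p(a)}\big)^2 .
\]
By Jensen's inequality, $D(\nu\|p)\ln q\ge-2\ln\sum\sqrt{\nu p}\ge2-2\sum\sqrt{\nu p}=\sum(\sqrt\nu-\sqrt p)^2$. Finally, $\ln q>1$.
\end{proof}

\begin{prop}\label{prop:lift}
For every smooth vector field $v$ on $\M$ with $|v|<1$, there are $\eta>0$ and a smooth $f$ satisfying \eqref{lift}.
\end{prop}
\begin{proof}
Consider the smooth bundle map $\Lambda(y)=\int u\tanh\langle y,u\rangle\,du$ on $T\M$. It is rotation equivariant, and its derivative along the fibres is positive definite. By \eqref{norm}, $|\Lambda(y)|$ increases from $0$ to $1$ as $|y|$ increases from $0$ to $\infty$. So $\Lambda$ is a diffeomorphism onto the bundle of open unit balls.

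Put $f(x,u)=\tanh\langle\Lambda^{-1}(v(x)),u\rangle$. Then $\int f\,u\,du=v$, and $\max|f|<1$ by compactness. For a smooth function $\chi$ supported in the interior of $\M$, Liouville invariance gives
\[
\int\chi\dot f\,d\mu=-\int f\,\langle\nabla\chi,u\rangle\,d\mu=-\int_\M\langle\nabla\chi,v\rangle=\int_\M\chi\dv v .
\]
This proves the last identity in \eqref{lift}.
\end{proof}

The next proposition is a version of the continuous max-flow min-cut theorem \cite{FH,HH}. We include a proof because we need smooth flows and a bulk term. Setting $\rho=0$ gives \eqref{dual}.

\begin{prop}\label{prop:dual}
With the definitions \eqref{mAB}, \eqref{Fg} and \eqref{Jg},
\[
m(A,B)=\inf_\psi J_B(\psi)=\sup_{v,g}F(v,g).
\]
Here $\psi:\M\to[0,1]$ is smooth, $v$ is smooth with $|v|<1$, and $g$ is measurable with $\sup|g|<1$.
\end{prop}
\begin{proof}
We use standard facts about functions of bounded variation (BV) \cite[ch.~3]{AFP}. Extend $J_B$ to BV functions with values in $[0,1]$, using their total variation and boundary trace. The coarea formula gives $J_B(\psi)=\int_0^1J_B(\one_{\psi>t})\,dt$, so the infimum over BV is $m(A,B)$. Each such function is an $L^1$ limit of smooth $[0,1]$-valued functions whose total variations converge to its own. The traces then converge in $L^1(\partial\M)$ as well. This proves the first equality.

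The set $\mathcal U=\{\psi\in L^\infty(\M):0\le\psi\le1\}$ is convex and weak-$*$ compact. For $\psi\in\mathcal U$, define
\[
\mathcal L(\psi;v,g)=\int_A\langle v,\n\rangle-\int_\M\psi\dv v+\int_\M\rho g\,(\one_B-\psi).
\]
This function is affine and continuous in $\psi$ and in $(v,g)$ separately. Sion's minimax theorem \cite{Sion} gives $\min_\psi\sup_{v,g}\mathcal L=\sup_{v,g}\min_\psi\mathcal L$. The inner minimum on the right is $F(v,g)$.

If $\psi$ is not BV, the inner supremum on the left is infinite. If it is BV, integration by parts gives
\[
\mathcal L=\int_{\operatorname{int}\M}\langle v,D\psi\rangle+\int_{\partial\M}(\one_A-\psi)\langle v,\n\rangle+\int_\M\rho g\,(\one_B-\psi).
\]
The first two terms pair $v$ with two mutually singular vector measures, so their supremum is the sum of the total variations. The supremum of the last term is $\int\rho|\one_B-\psi|$. Hence $\sup_{v,g}\mathcal L=J_B(\psi)$, which proves the second equality.
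\end{proof}

\end{document}
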